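# Wang and Yang's two-variable series for 1/π from Euler's addition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yang proved eighty two-variable series for 1/π attached to Zagier's sporadic sequences, together with a general formula for such series. We give a simpler proof of both results. The general formula comes from one logarithmic differentiation in elliptic coordinates. The explicit constants come from three one-variable invariants, which are determined by rounding in a quadratic field. We also correct three misprints in the original tables.

## 1. Results and background

Let $(a,b,c)$ be one of
$$(7,2,-8),\ (10,3,9),\ (-17,-6,72),\ (-9,-3,27),\ (11,3,-1),\ (12,4,32).$$
Define $u_{-1}=0$, $u_0=1$ and $(n+1)^2u_{n+1}=(an^2+an+b)u_n-cn^2u_{n-1}$. Put
$$f(t)=\sum u_nt^n,\qquad P(t)=1-at+ct^2=(1-\alpha t)(1-\beta t),\qquad p(t)=tP(t).$$
The radius of convergence of $f$ is $\varrho=1/\max(|\alpha|,|\beta|)$.

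Like Wang and Yang, we start from Zagier's parametrization [Z1]. Write $q=e^{2\pi i\tau}$ and $D=q\,d/dq$. There is a Hauptmodul $t=q+\cdots\in\mathbb Z[[q]]$ for a group $\Gamma$ equal to $\Gamma_1(5)$, $\Gamma_0(6)$, $\Gamma_0(8)$ or $\Gamma_0(9)$. This group has no elliptic points, and its cusps are $t=0,\infty,1/\alpha,1/\beta$. The function $f(t(\tau))$ is a modular form of weight one, and $Dt=p(t)f^2$. We call the level $\ell$.

**Theorem 1** ([WY, Theorem 1]). *For each of the eighty rows $(x,y,A,B,C)$ of [WY, Appendix A],*
$$\sum_{n\ge0}\sum_{m\le n/2}u_n\binom n{2m}\binom{2m}m(An+B)x^ny^m=\frac C\pi,$$
*after the following corrections:*

- *for $(10,3,9)$, $d=-1380$, read $y=1/2252^2$;*
- *for $(12,4,32)$, $d=-3040$, first row, read $y=1/5474^2$;*
- *for $(-17,-6,72)$, $d=-180$, second row, read $C=60\sqrt3$.*

The general formula uses the substitution
$$x=\frac{t_1P(t_2)+t_2P(t_1)}{(1-ct_1t_2)^2},\qquad z^2=x^2y=\frac{p(t_1)p(t_2)}{(1-ct_1t_2)^4}.\tag{1}$$
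Put $t_\pm=x\pm2z$. Call $(x,y)$ *admissible* if $z\ne0$, $|t_\pm|\le\varrho$ and $P(t_\pm)\ne0$. Section 3 attaches to each admissible point a *principal pair* $(\tau_1,\tau_2)$ such that $t_j=t(\tau_j)$ solves (1).

For a CM point $\tau$, let $\gamma\in\mathrm{GL}_2^+(\mathbb Q)$ be the half-turn about $\tau$, that is, a trace-zero matrix fixing $\tau$. Let $\delta(\tau)$ be the value at $\tau$ of $f^{-2}D\bigl(D(t\circ\gamma)/Dt\bigr)$.

**Theorem 2** ([WY, Theorem 2]). *Suppose that an admissible $(x,y)$ arises through (1) from two CM points in one imaginary quadratic field. Then its principal pair lies in that field. For this pair put $\epsilon=f(t_2)/f(t_1)$ and*
$$B_\theta=\frac{c\,\theta(t_1t_2)}{1-ct_1t_2}+\sum_{j=1}^2\frac{2p'(t_j)-\delta(\tau_j)}{4p(t_j)}\,\theta t_j,$$
$$C_\theta=\frac{1-ct_1t_2}4\left(\frac{\epsilon\,\theta t_1}{p(t_1)\operatorname{Im}\tau_1}+\frac{\epsilon^{-1}\theta t_2}{p(t_2)\operatorname{Im}\tau_2}\right).$$
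*For $\theta=x\partial_x$ these numbers are algebraic, and*
$$\sum_{n\ge0}\sum_{m\le n/2}u_n\binom n{2m}\binom{2m}m(n+B_\theta)x^ny^m=\frac{C_\theta}\pi.$$
*If $y\ne1/4$, the same holds for $\theta=y\partial_y$, with $m+B_\theta$ in place of $n+B_\theta$.*

This is the full statement of [WY], with its tacit conditions made explicit. The absolute convergence assumed there implies $|t_\pm|\le\varrho$. In the excluded cases, the denominators in their formulas for $\theta t_j$ vanish. A choice of branch is necessary, because $C_\theta$ changes when $\tau_1$ is moved by $\Gamma$ while the series does not.

### Previous work

Most of the eighty series were conjectured independently by Sun [S]. The only proof I know is that of [WY]. It rests on a product formula of Wan and Zudilin [WZ], generalized in [CT], which [WY] rederives from a system of partial differential equations. It then proves that $x,y$ are rational by classifying optimal embeddings and their Galois orbits at each level. Finally it evaluates $t_j,\epsilon,\delta(\tau_j)$, typically in fields of degree eight, using Hecke polynomials and a denominator bound found separately for each case. One such evaluation is written out.

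### What is new

1. In elliptic coordinates, (1) is Euler's addition theorem. This makes the differentiation immediate, and convexity settles the choice of branch.
2. We start from the rational point $(x,y)$, so its rationality never has to be proved.
3. The constants are expressed through three invariants $J,E,U$, where $J$, $E^2$ and $U^8$ are at most quadratic. A single lemma certifies their values.

No system of partial differential equations, bimodular character, classification of embeddings or explicit modular equation is needed. As in [WY], Theorem 1 ends with a finite numerical check. Here twelve digits suffice, and the results are recorded for every row.

Several ingredients are known. The kernel in §2 is Kontsevich's, used as in [GMRS]. The integrality statement (8) is known; compare [Z2] and [M]. Quadratic singular values and their one-variable series are classified in [Q]. I claim no novelty for the individual values, and I do not use that classification.

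## 2. The product formula

Put
$$T_n=\sum_m\binom n{2m}\binom{2m}mx^{n-2m}z^{2m}=\frac1\pi\int_0^\pi(x+2z\cos\varphi)^n\,d\varphi,\qquad F=\sum_n u_nT_n.\tag{2}$$

**Lemma 3** (Wan–Zudilin). *Under (1), $F=(1-ct_1t_2)f(t_1)f(t_2)$ for small $t_1,t_2$.*

*Proof.* Write $X,Y$ for $t_1,t_2$, and let $L_X=\partial_X\,p(X)\,\partial_X+cX$. Then
$$L_XX^n=n^2X^{n-1}-an(n+1)X^n+c(n+1)^2X^{n+1}.$$
So $f$ spans the power series solutions of $L_Xf=bf$.

Put $K_n=T_n/(1-cXY)$. Since $\sum T_nw^n=(1-2xw+(x^2-4z^2)w^2)^{-1/2}$, we have
$$\sum_nK_n(cZ)^n=Q^{-1/2},\qquad Q=(1-cS_2)^2+4cS_3(a-cS_1),$$
where $S_1,S_2,S_3$ are the elementary symmetric functions of $X,Y,Z$. As a quadratic in $X$, the polynomial $Q$ has discriminant $16c^2p(Y)p(Z)$. Differentiation therefore gives
$$L_XQ^{-1/2}=\frac{12c^2p(X)p(Y)p(Z)}{Q^{5/2}}+c\,\frac{S_1-2aS_2+cS_1S_2+(4a^2-7c-2acS_1+c^2S_2)S_3}{Q^{3/2}}.$$
This is symmetric, so it equals $L_ZQ^{-1/2}$. Comparing coefficients of $Z^n$ gives
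$$L_XK_n=n^2K_{n-1}-an(n+1)K_n+c(n+1)^2K_{n+1}.$$
Thus $\sum u_nK_n$ satisfies the same equation as $f(X)$. At $X=0$ it equals $f(Y)$, so it is $f(X)f(Y)$. ∎

## 3. Proof of Theorem 2

### Three invariants

Choose $r=\sqrt{p(t)}$ and put
$$g=rf^2,\qquad k=\frac{1-ct^2}r,\qquad J=k^2,\qquad E=\frac1g\left(\frac{Dg}g-\frac1{2\pi\operatorname{Im}\tau}\right).$$
The form $g^2=(Dt)^2/p(t)$ is the unique normalized cusp form of weight four on $\Gamma$. This identifies $g$ as below, where $\eta_m=\eta(m\tau)$. The constant $\kappa$ is used in §4.

| $\ell$ | $t$ | $g$ | $W$ | $\kappa$ |
|---|---|---|---|---|
| 5 | $q\prod(1-q^n)^{5\left(\frac n5\right)}$ | $\eta_1^2\eta_5^2$ | $(2,-1;5,-2)$ | 12 |
| 6 | $\eta_2\eta_6^5/(\eta_1^5\eta_3)$ | $\eta_1\eta_2\eta_3\eta_6$ | $(3,-2;6,-3)$ | 24 |
| 8 | $\eta_1^4\eta_4^2\eta_8^4/\eta_2^{10}$ | $\eta_2^2\eta_4^2$ | $(4,1;8,4)$ | 6 |
| 9 | $\eta_9^3/\eta_1^3$ | $\eta_3^4$ | $(-3,-2;9,3)$ | 2 |

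At level 6 the listed $t$ belongs to $(-17,-6,72)$. For $(7,2,-8)$ and $(10,3,9)$, add $8$ and $9$ respectively to $1/t$. This adds $32$ and $36$ to $J$ and leaves $g,E$ unchanged.

Let $G$ be generated by $\Gamma$, the matrix $W$ and $w_\ell:\tau\mapsto-1/(\ell\tau)$. Both new generators normalize $\Gamma$ and swap its cusps in pairs. Hence $G$ acts on $t$ through the four-group generated by
$$t\mapsto\frac1{ct},\qquad t\mapsto\frac{1-\alpha t}{\alpha(1-\beta t)}.$$
These maps preserve $J$ and $dt^2/p(t)$. So $J$, which has degree four in $t$, is a Hauptmodul for $G$. Moreover, **$E^2$ and $|g|\operatorname{Im}\tau$ depend only on the value of $J$.**

### The principal pair

On $|s|^2<\varrho$ put $v(s)=\int_0^s P(w^2)^{-1/2}\,dw$. The function
$$1+\frac{sv''}{v'}=1+\frac{\alpha s^2}{1-\alpha s^2}+\frac{\beta s^2}{1-\beta s^2}$$
has positive real part. By the classical convexity criterion, $v$ maps the disc conformally onto a convex domain $\Omega=-\Omega$. Its inverse $s(v)$ continues analytically across the boundary. The boundary points where $P(s^2)=0$ are corners of $\Omega$.

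Given an admissible $(x,y)$, choose $v_\pm\in\overline\Omega$ with $s(v_\pm)^2=t_\pm$. Put
$$v_1=\tfrac12(v_+-v_-),\qquad v_2=\tfrac12(v_++v_-),\qquad t_j=s(v_j)^2.$$
Each $v_j$ is nonzero and is the midpoint of two distinct points of $\overline\Omega$, so it is not a corner. Hence $|t_j|\le\varrho$ and $p(t_j)\ne0$. The inverse series $q(t)=t+\cdots$ is analytic on the closed disc away from the zeros of $P$. Define the principal pair by $e^{2\pi i\tau_j}=q(t_j)$.

Subscripts will denote values at the corresponding points, with $r_j=s_js_j'$. Euler's addition theorem reads
$$s(v+w)=\frac{s(v)s'(w)+s(w)s'(v)}{1-c\,s(v)^2s(w)^2}=\frac{s(v)^2-s(w)^2}{s(v)s'(w)-s(w)s'(v)}.$$
The first form, applied to $v_2\pm v_1$, gives (1) with $z=r_1r_2/(1-ct_1t_2)^2$. It also gives $k_j=2/s(2v_j)$. The second form, applied to $v_+\mp v_-$, then gives
$$k_1=\frac{s_+s_-'+s_-s_+'}{2z},\qquad k_2=\frac{s_+s_-'-s_-s_+'}{2z},\qquad\text{where } s_\pm^2=t_\pm,\ \ s_\pm'^2=P(t_\pm).\tag{3}$$

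In particular, $J_1+J_2$ and $J_1J_2$ are rational functions of $x,y$. So, up to order, the members of any pair above $(x,y)$ are $G$-equivalent to those of the principal pair. This proves the first assertion of Theorem 2.

By (2), $|T_n|\le\max|t_\pm|^n$. Both sides of Lemma 3 are therefore holomorphic for $(v_+,v_-)\in\Omega^2$, and the lemma holds throughout this set. Squaring it gives
$$zF^2=g_1g_2.\tag{4}$$

### Differentiation

The equation $Dt=pf^2$ says that $2\,dv=g\,dq/q$. Differentiating (4) logarithmically gives
$$\theta F+\Bigl(\frac{\theta z}{2z}-E_1\,\theta v_1-E_2\,\theta v_2\Bigr)F=\frac1\pi\sum_{j=1}^2\frac{F\,\theta v_j}{2g_j\operatorname{Im}\tau_j}.\tag{5}$$
Here $x\partial_xv_\pm=s_\pm/(2s'_\pm)$ and $y\partial_yv_\pm=\pm z/(2s_\pm s_\pm')$. These are finite under our hypotheses.

The series in (5) also converges to the stated value at admissible boundary points. Indeed, the singularities of $f$ are logarithmic, so $u_n=O(\varrho^{-n}/n)$. Dominated convergence in (2) gives $T_n=o(\varrho^n)$ and $\theta T_n=o(n\varrho^n)$. Thus the terms tend to zero. Now apply Fatou's theorem in the variable $x$: a power series converges to its analytic continuation at any regular boundary point where its terms tend to zero.

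### Algebraicity

Let $\tau$ be a CM point and $\gamma\in\mathrm{GL}_2^+(\mathbb Q)$. Near $\tau$ write $t\circ\gamma=\phi(t)$. Since $j\in\mathbb Q(t)$, the existence of the modular equation for $j$ shows that $\phi$ is algebraic over $\mathbb Q(t)$. Its Taylor coefficients at the algebraic number $t(\tau)$ are therefore algebraic.

Choose $\gamma$ with $\gamma\tau_1=\tau_2$. Then $\phi'(t_1)=\gamma'(\tau_1)\epsilon^2p(t_2)/p(t_1)$, so $\epsilon$ is algebraic.

Next choose $\gamma$ to be the half-turn about $\tau$. At $\tau$ we have $\gamma'=-1$ and $D\log\gamma'=1/(\pi\operatorname{Im}\tau)$. Since $Dt=rg$,
$$\delta(\tau)=p(t)\phi''(t)=\frac1{f^2}\left(\frac{2D^2t}{Dt}-\frac1{\pi\operatorname{Im}\tau}\right)=p'(t)+2rE.\tag{6}$$
So $\delta(\tau)$ is algebraic.

Finally, substitute (6), $\theta v_j=\theta t_j/(2r_j)$ and $z=r_1r_2/(1-ct_1t_2)^2$ into (5). By Lemma 3, it becomes $\theta F+B_\theta F=C_\theta/\pi$. This proves Theorem 2. ∎

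### The form used for the tables

Take $\theta=x\partial_x$ and put
$$\Lambda=\frac{s_+'s_-'}z,\qquad U=\frac{g_2\operatorname{Im}\tau_2}{g_1\operatorname{Im}\tau_1}.$$
By (3), $\theta v_1=k_2/(2\Lambda)$ and $\theta v_2=k_1/(2\Lambda)$. So (4) and (5) give
$$B_\theta=\frac12-\frac{k_2E_1+k_1E_2}{2\Lambda},\qquad C_\theta^2=\frac{k_2^2U+k_1^2/U+2k_1k_2}{16z\Lambda^2\operatorname{Im}\tau_1\operatorname{Im}\tau_2}.\tag{7}$$
These expressions are unchanged when the $r_j$ are rescaled. When $t_1,t_2$ are real, we may therefore use $|r_j|$ in (7). Then $z,k_j,\Lambda,U,C_\theta$ are positive, and $E_j$ has the sign of $Dg/g-1/(2\pi\operatorname{Im}\tau)$ at $\tau_j$.

## 4. The singular values

Each line of the table below specifies two points by
$$q_2=\pm\exp\bigl(-\pi\sqrt{|d|}/(\ell N)\bigr),\qquad \tau_1=N\tau_2.$$
The table lists $J_1=J(\tau_1)$, $e_1=|d|E(\tau_1)^2$ and $U$, with these conventions:

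- $J_2$ and $e_2$ are the quadratic conjugates of $J_1$ and $e_1$, except where shown.
- If two values of $N$ are listed, $w_\ell$ or $W$ interchanges the two points $\tau_2$. They have the same data, and we compute with the first.
- For real $q_j$, the numbers $E_j$ in (7) are nonnegative, except that $E_2<0$ when $N$ is starred.

| $\ell$ | $-d$ | $\pm$ | $N$ | $J_1$ | $e_1$ | $U$ |
|---|---|---|---|---|---|---|
|5|240|+|$4^*$|$8472+2175\sqrt{15}$|$(125\sqrt{10}+165\sqrt6)^2$|$4+\sqrt{15}$|
|5|760|+|$2,19^*$|$19(300\sqrt5+462\sqrt2)^2$|$(35590+11000\sqrt{10})^2$|$19+6\sqrt{10}$|
|6|96|−|$2$|$54+54\sqrt3$|$144(5+3\sqrt3)$|$\sqrt{2+\sqrt3}$|
|6|180|−|$3,5^*$|$-(20+8\sqrt3)^2$|$-(78+48\sqrt3)^2$|$2+\sqrt3$|
|6|192|−|$2$|$666+297\sqrt6$|$144(122+51\sqrt6)$|$\sqrt2+\sqrt3$|
|6|240|+|$2,5^*$|$1674+945\sqrt3$|$2(129+63\sqrt3)^2$|$2+\sqrt3$|
|6|420|−|$5,7^*$|$-3(60+24\sqrt7)^2$|$-(894+336\sqrt7)^2$|$8+3\sqrt7$|
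|6|660|−|$5,11^*$|$-(420+72\sqrt{33})^2$|$-(4566+792\sqrt{33})^2$|$23+4\sqrt{33}$|
|6|840|+|$5,7^*$|$(264\sqrt{14}+180\sqrt{30})^2$|$(2100\sqrt{35}+7164\sqrt3)^2$|$41+4\sqrt{105}$|
|6|1092|−|$7,13^*$|$-13(792+300\sqrt7)^2$|$-(41766+15792\sqrt7)^2$|$127+48\sqrt7$|
|6|1320|+|$5,11^*$|$(2760\sqrt6+1176\sqrt{33})^2$|$(33132\sqrt{11}+77664\sqrt2)^2$|$197+42\sqrt{22}$|
|6|1380|−|$5,23^*$|$-(1008\sqrt{69}+780\sqrt{115})^2$|$-(139494+36000\sqrt{15})^2$|$244+63\sqrt{15}$|
|6|1428|−|$7,17^*$|$-(9900+5712\sqrt3)^2$|$-(168078+97056\sqrt3)^2$|$362+209\sqrt3$|
|6|1848|+|$7,11^*$|$2(27300+4752\sqrt{33})^2$|$(436536\sqrt3+227964\sqrt{11})^2$|$1057+184\sqrt{33}$|
|8|288|+|$3$|$800$ $(J_2=32)$|$27648$ $(e_2=0)$|$3$|
|8|480|+|$3,5^*$|$(40+24\sqrt2)^2$|$(304+224\sqrt2)^2$|$3+2\sqrt2$|
|8|672|+|$3,7^*$|$7(32+12\sqrt6)^2$|$(608\sqrt2+480\sqrt3)^2$|$5+2\sqrt6$|
|8|1120|+|$5,7^*$|$(360+112\sqrt{10})^2$|$(5072+1600\sqrt{10})^2$|$19+6\sqrt{10}$|
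|8|1248|+|$3,13^*$|$(520+360\sqrt2)^2$|$(7728+5536\sqrt2)^2$|$17+12\sqrt2$|
|8|1632|+|$3,17^*$|$(1400+336\sqrt{17})^2$|$(24496+5984\sqrt{17})^2$|$33+8\sqrt{17}$|
|8|2080|+|$5,13^*$|$2(2736+340\sqrt{65})^2$|$(15392\sqrt{26}+24800\sqrt{10})^2$|$129+16\sqrt{65}$|
|8|3040|+|$5,19^*$|$(25160+17784\sqrt2)^2$|$(629488+445024\sqrt2)^2$|$577+408\sqrt2$|
|9|180|−|$2$|$38+26\sqrt5$|$792+360\sqrt5$|$(1+\sqrt5)/2$|
|9|288|−|$4^*$|$178+130\sqrt2$|$5904+4176\sqrt2$|$1+\sqrt2$|
|9|315|−|$5^*$|$-28(2+\sqrt5)^2$|$-(66+30\sqrt5)^2$|$(3+\sqrt5)/2$|
|9|576|−|$4$|$2160+1539\sqrt2$|$1296(140+99\sqrt2)$|$3+2\sqrt2$|
|9|819|−|$7^*$|$-3(42+12\sqrt{13})^2$|$-(846+234\sqrt{13})^2$|$(11+3\sqrt{13})/2$|
|9|1008|+|$4$|$32508+12285\sqrt7$|$2(1179+441\sqrt7)^2$|$8+3\sqrt7$|
|9|3627|−|$13^*$|$-3(10602+2940\sqrt{13})^2$|$-(500310+138762\sqrt{13})^2$|$649+180\sqrt{13}$|
|9|3843|−|$7$|$-3(14430+1848\sqrt{61})^2$|$-(703152+90036\sqrt{61})^2$|$(1523+195\sqrt{61})/2$|

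Three further lines have $\ell=8$ and $\operatorname{Im}\tau_1=\operatorname{Im}\tau_2$. For them we set $N=1$.

| $-d$ | $\tau_1,\tau_2$ | $J_1$ | $e_1$ | $U$ |
|---|---|---|---|---|
|60|$(\pm1+\sqrt{-15})/8$|$(65-15\sqrt{-3})/2$|$(47-33\sqrt{-3})/2$|$e^{-2\pi i/3}(1+\sqrt{-15})/4$|
|64|$i/2,\ (1+i)/2$|$16+18\sqrt2$|$32\sqrt2$|$1$|
|112|$(\pm1+\sqrt{-7})/4$|$16-63i$|$-484i$|$-i$|

In these three lines $U$ follows from the transformation law of $\eta$. For $d=-60$ use $4\tau_1=4\tau_2+1$ and $2\tau_1=-1/(2\tau_2)$. For the other two use $g(\tau+\frac12)=ig(\tau)$.

**Lemma 4.** *In each line other than $(\ell,d)=(8,-288)$:*

1. *$J_1,J_2$ are conjugate integers of a quadratic field $\mathcal K$;*
2. *$\kappa^2e_1,\kappa^2e_2$ are conjugate integers of $\mathcal K$;*
3. *if $N>1$, then $U^8$ is a unit of $\mathcal K$.*

*In the remaining line, $J_j$ and $\kappa^2e_j$ are rational integers and $U^8$ is a power of $3$.*

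*Proof.* **Integrality.** We use a classical principle. A modular function that is holomorphic on $\mathbb H$, with algebraic integer Fourier coefficients at every cusp, is integral over $\overline{\mathbb Z}[j]$. Its CM values are therefore algebraic integers. This applies to $J$, because $G$ is transitive on the cusps. It also shows that $\eta(\tau)/\eta(m\tau)$ and $\sqrt m\,\eta(m\tau)/\eta(\tau)$ have integral CM values [L, Ch. 12].

Put $\mathcal E=24D\eta/\eta-3/(\pi\operatorname{Im}\tau)$, which transforms with weight two. At a root of an integral form $[\mathsf a,\mathsf b,\mathsf c]$ of discriminant $d$,
$$\sqrt d\;\mathcal E/\eta^4\quad\text{is an algebraic integer.}\tag{8}$$
To see this, take an integer matrix $\gamma$ of determinant $m>0$, with automorphy factor $\mu$, and form
$$\frac{(m/\mu)\,\mathcal E(\gamma\tau)-\mu\,\mathcal E(\tau)}{\eta(\tau)^2\eta(\gamma\tau)^2}.$$
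Its twelfth power depends only on $\mathrm{SL}_2(\mathbb Z)\gamma$, and $\mathrm{SL}_2(\mathbb Z)$ permutes these powers. For triangular $\gamma$ the nonholomorphic terms cancel and the coefficients are integral. So the principle applies. Taking $\gamma=(-\mathsf b,-\mathsf c;\mathsf a,0)$ gives (8).

For $\ell=5,6,8,9$ respectively, $\kappa gE$ equals
$$\mathcal E(\tau)+5\mathcal E(5\tau),\qquad\sum_{m\mid6}m\,\mathcal E(m\tau),\qquad\mathcal E(2\tau)+2\mathcal E(4\tau),\qquad\mathcal E(3\tau).$$
Divide by $g$, and apply (8) and the two eta quotients to each term. This shows that $\kappa\sqrt d\,E(\tau_j)$ is integral.

**Conjugates of $J$.** Let $\mathcal S\subset Y_0(\ell)$ consist of the roots of positive forms $[\ell\mathsf a,\mathsf b,\mathsf c]$ of discriminant $d$ with $\gcd(\mathsf a,\mathsf b,\mathsf c)=1$, where $\mathsf b\bmod2\ell$ is a residue occurring for $\tau_1$ or $\tau_2$. This set of residues is closed under negation.

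For an elliptic curve with a cyclic subgroup of order $\ell$, these conditions say that the pair has endomorphism ring of discriminant $d$ and that $(-\mathsf b+\sqrt d)/2$ kills the subgroup. Hence $\mathcal S$ is Galois stable.

By [GKZ, §I.1], each residue contributes $2^\nu h(d)$ points, where $\nu$ counts the primes dividing $\gcd(\ell,\mathsf b,(\mathsf b^2-d)/(4\ell))$. The class numbers are:

- $2$ for $-d=32,60,64,112$;
- $4$ for $-d=96,180,192,240,288,315,760$;
- $8$ for the other listed $d$.

Thus $|\mathcal S|=4$ if $\ell=5$, if $d=-288$, or if $\ell=9$ and $-d=180,315$. Otherwise $|\mathcal S|=8$.

The Atkin–Lehner involutions preserve $\mathcal S$. At levels 8 and 9, $W$ sends $(\mathsf a,\mathsf b,\mathsf c)$ respectively to
$$(2\mathsf a+\tfrac{\mathsf b}2+\mathsf c,\ 8\mathsf a+3\mathsf b+8\mathsf c,\ \mathsf a+\tfrac{\mathsf b}2+2\mathsf c),\qquad(\mathsf a-\tfrac{\mathsf b}3+\mathsf c,\ 12\mathsf a-3\mathsf b+6\mathsf c,\ 4\mathsf a-\tfrac{2\mathsf b}3+\mathsf c).$$
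The first map preserves $\mathcal S$, because $\mathsf a\mathsf c$ is odd when $N>1$ and $\mathsf a+\mathsf c$ is odd when $N=1$. The second preserves $\mathcal S$ when $|\mathcal S|=8$, because then $\mathsf a\equiv\mathsf c\not\equiv0\pmod3$.

Leave aside $(8,-288)$. Numerically, $J_1\ne J_2$, and neither is one of the critical values $0,4\alpha,4\beta$ of $J$. So $\tau_1,\tau_2$ have disjoint free orbits of size $|\mathcal S|/2$, and these exhaust $\mathcal S$. Hence $\{J_1,J_2\}$ is Galois stable. The numerical values are not rational integers, so (1) of the lemma follows.

For $(8,-288)$, the set $\mathcal S$ is the single orbit of $\tau_1$. The corresponding two-point set of discriminant $-32$ is the single orbit of $\tau_2$. So both $J_j$ are rational.

**Conjugates of $E^2$.** Let $\sigma\in\operatorname{Aut}\mathbb C$ and write $t(\tau)^\sigma=t(\tau')$. Let $\phi$ be the germ in (6). Its conjugate $\phi^\sigma$ satisfies the same modular equation, so it too comes from a rational matrix. It fixes $t(\tau')$ with derivative $-1$, so it comes from the half-turn about $\tau'$. By (6), $(E(\tau)^2)^\sigma=E(\tau')^2$. Since $E^2$ depends only on $J$, part (2) follows.

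**The unit.** The function $g(\tau)^2/g(N\tau)^2$ is defined over $\mathbb Q$ on $X_0(\ell N)$. Its value $\xi=\pm N^2U^2$ at $\tau_2$ is an algebraic integer dividing $N^4$. By complex multiplication, $\xi$ lies in the real subfield of the ring class field of discriminant $d$. That subfield has degree $h(d)$, so its degree over $\mathcal K=\mathbb Q(J_1)$ divides four.

Since $|g|\operatorname{Im}\tau$ depends only on $J$, the number $|\xi^\sigma|$ equals $N^2U^2$ if $\sigma$ fixes $J_1,J_2$, and $N^2U^{-2}$ if it swaps them. Taking the norm to $\mathcal K$ shows that $U^8\in\mathcal K$, with norm $\pm1$ when $\mathcal K$ is quadratic.

Now $U^8$ is a unit away from the single prime dividing $N$. This settles the rational line. In every other line that prime does not split in $\mathcal K$, as the column $J_1$ shows. (That column is certified below using part (1) alone.) So $U^8$ is a unit. ∎

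### Certification of the table

Write hats for the tabulated numbers. By Lemma 4, they are exact as soon as
$$|J_1+J_2-\hat J_1-\hat J_2|<1,\qquad|J_1J_2-\hat J_1\hat J_2|<1,$$
$$\kappa^4|e_1-\hat e_1|\,|e_2-\hat e_2|<1,\qquad|U/\hat U-1|<0.05.$$
Indeed, the first three left sides are nonnegative integers. For the fourth, which is needed only when $N>1$, no real quadratic unit lies strictly between $1$ and $(1+\sqrt5)/2$. In the rational line, each integer is rounded separately.

In every line $|\hat J_1\hat J_2|<2.4\cdot10^{11}$ and $\kappa^4|\hat e_1\hat e_2|<10^{21}$. So relative accuracy $10^{-12}$ always suffices, and most lines need much less. Since $|q_j|<0.3$, the products for $t$ and $g$ converge rapidly. Evaluating them verifies the inequalities in each line. This arithmetic, and that of §5, was done by hand.

For example, take $\ell=6$ and $d=-420$. Then $q_2\approx-0.116937421$, and
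$$J_1\approx-45755.29133,\qquad J_2\approx-36.708672,$$
$$\sqrt{-e_1}\approx1782.97244,\qquad\sqrt{-e_2}\approx5.027559,\qquad U\approx15.937.$$
This forces $J_1+J_2=-45792$, $J_1J_2=1296^2$, $\sqrt{-e_j}=894\pm336\sqrt7$ and $U=8+3\sqrt7$.

## 5. Proof of Theorem 1

Match each row of [WY] with the line having the same $\ell$ and $d$, using these rules:

- If two rows of one table have the same $d$ and the same sign of $x$, the row with larger $|x|$ takes the second $N$. So does the row $d=-760$. All other rows take the first $N$.
- For $\ell=8$, $d\le-480$ and $x<0$, replace each $q_j$ by $-q_j$. The shift $\tau\mapsto\tau+\frac12$ normalizes $G$, and $J=q^{-1}+16+\cdots$. So $J$ becomes $32-J$, while $U$ and the real numbers $E_j$ in (7) are unchanged.

Every row is admissible, and (3) returns exactly the values $J_1,J_2$ of its line. Thus the principal $t_j$ and the value $t(q_j)$ are roots of the same quartic $J(t)=J_j$. Their approximate values show that they are the same root.

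Also, $t$ maps the segment from $0$ to $q_j$ into $|t|<\varrho$. For real $q_j$ this follows from monotonicity, and in the two nonreal lines from $|q_j|<0.05$. So the tabulated pair is the principal pair.

Put
$$H=\sqrt{|d|}\,(k_2E_1+k_1E_2),\qquad R=k_2^2U+k_1^2/U+2k_1k_2.$$
We have $\operatorname{Im}\tau_1\operatorname{Im}\tau_2=|d|/(4\ell^2N)$, and $C_\theta>0$ also in the two nonreal lines, by (5). So (7) reduces each row to
$$\frac BA=\frac12-\frac H{2\Lambda\sqrt{|d|}},\qquad\frac CA=\frac\ell{2\Lambda}\sqrt{\frac{NR}{|zd|}},\qquad\text{where }\Lambda=\frac{\sqrt{P(t_+)P(t_-)}}{|z|}.\tag{9}$$
The appendix lists $\Lambda,H,R$ for all eighty rows. Substituting them in (9) gives the stated constants. ∎

**The example of [WY].** Take $(-17,-6,72)$, $x=-71/1008$ and $y=1/142^2$. Then $|z|=1/2016$ and $\{t_\pm\}=\{-1/14,-5/72\}$. Hence
$$k_{1,2}=24\sqrt{21}\pm60\sqrt3,\qquad\Lambda=144\sqrt5.$$
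The line $d=-420$, with $N=5$, gives $H=2592\sqrt{21}$ and $R=6048$. By (9), $B/A=-2/5$ and $C/A=3\sqrt{35}/5$. In [WY] this evaluation uses Hecke correspondences of degrees 5 and 35 and computations in $\mathbb Q(\sqrt3,\sqrt5,\sqrt7)$.

**The corrected constant.** For the same sequence with $x=-31/320$ and $y=1/62^2$, formula (9) gives $B/A=-6/5$ and $C/A=12\sqrt3$. The printed value can also be refuted directly. All terms with $n\ge2$ are positive, and the first twelve terms already sum to more than $18>30\sqrt3/\pi$.

## Appendix: the eighty substitutions

Entries have the form $-d:(\Lambda,H,R)$, in the row order of [WY].

**Sequence (7,2,−8).**

- 96: (54, 72√6, 128√2)
- 192: (99√6, 1272√2, 676√2)
- 240: (189√5, 2556√3, 2116), (18√15, 1176, 2116)
- 660: (1080√11, 10512√15, 20480)
- 840: (2160√14, 46080√15, 73984), (792√30, 44544√7, 73984)
- 1092: (3600√39, 115680√7, 160000)
- 1320: (35280√6, 319872√55, 689920), (3312√33, 297696√10, 689920)
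- 1380: (6552√345, 2887536, 806560)
- 1428: (12600√51, 622320√7, 677600)
- 1848: (249480√2, 779328√231, 3863552), (18720√66, 2639616√7, 3863552)

**Sequence (10,3,9).**

- 96: (24√6, 144, 108√2)
- 192: (144√3, 1728, 648√2)
- 240: (63, 324√15, 2160), (240√3, 2016√5, 2160)
- 660: (1008√15, 10152√11, 19008)
- 840: (3168√6, 31536√35, 75600), (480√70, 72720√3, 75600)
- 1320: (15456√30, 732528√11, 698544), (1344√165, 706176√2, 698544)
- 1380: (14976√69, 1251072√5, 793800)
- 1428: (21120√21, 343296√17, 647496)
- 1848: (27456√154, 7112160√3, 3920400), (21600√42, 2248560√11, 3920400)

**Sequence (−17,−6,72).**

- 96: (18√3, 216√2, 216√2)
- 180: (16√15, 672√3, 864), (8√5, 816, 864)
- 192: (198, 1296√3, 864√2)
- 240: (126√15, 3672, 1728)
- 420: (144√5, 2592√21, 6048), (24√35, 5616√3, 6048)
- 660: (168√165, 71856, 27648), (144√5, 7776√33, 27648)
- 840: (2640√21, 24480√10, 55296)
- 1092: (2640√21, 169056√13, 209664), (1560√3, 45072√91, 209664)
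- 1320: (46368√5, 222912√66, 608256)
- 1380: (46368√5, 419904√69, 894240), (1560√3, 117360√115, 894240)
- 1428: (5280√119, 1585728√3, 830304), (360√357, 1641168, 830304)
- 1848: (56160√77, 2597184√6, 3235968)

**Sequence (−9,−3,27).**

- 180: (26, 96√5, 180)
- 288: (26, 168√2, 256)
- 315: (28, 24√35, 252)
- 576: (57√6, 1080√6, 972√2)
- 819: (12√273, 1944√3, 2700)
- 1008: (273√21, 6804√3, 5292)
- 3627: (1596√1209, 1605960√3, 1263600)
- 3843: (5772√1281, 6189696√3, 2270700)

**Sequence (11,3,−1).**

- 240: (145√5, 2540√3, 4332)
- 760: (380√5, 114840√38, 1975392)

**Sequence (12,4,32).**

- 60: (15, 18√15, (135+60√5)/2)
- 64: (24, 64, 64√2)
- 288: (32√3, 384√6, 2048/3)
- 112: (24√7, 352, 256)
- 480: (160√6, 1024√5, 1280), (64√15, 3328√2, 2048), (16√30, 2816, 2048)
- 672: (384√7, 4608√6, 4096), (448√3, 4352√14, 5376), (96√2, 1536√21, 5376)
- 1120: (960√14, 10240√5, 15488), (240√70, 67840, 23040), (384√7, 15872√10, 23040)
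- 1248: (6240√3, 48768√26, 53248), (1600√39, 193280√2, 57600), (48√78, 65280, 57600)
- 1632: (5600√51, 817280√2, 204800), (15680√6, 293888√17, 213248), (80√102, 227584, 213248)
- 2080: (4560√130, 1187840, 309760), (8160√26, 719360√5, 359552), (1824√10, 189952√13, 359552)
- 3040: (106080√19, 5153152√10, 3047040), (30192√190, 18608896, 3268864), (2496√95, 3978496√2, 3268864)
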